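\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[A converse to the pairing theorem]{A converse to the pairing theorem in bordered sutured Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\co{\colon\thinspace}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\St}{St}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\del}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\xgen}{\mathbf{x}}
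\newcommand{\ygen}{\mathbf{y}}
\newcommand{\spinc}{\mathrm{Spin}^{c}}
\newcommand{\SFH}{\textit{SFH}}
\newcommand{\HFhat}{\widehat{\textit{HF}}}
\newcommand{\CFD}{\widehat{\textit{CFD}}}
\newcommand{\BSD}{\widehat{\textit{BSD}}}
\newcommand{\BSA}{\widehat{\textit{BSA}}}
\newcommand{\BSDA}{\widehat{\textit{BSDA}}}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We show that two sutured cobordisms have homotopy equivalent ungraded bimodules if and only if all of their closures have sutured Floer homology of the same dimension. More generally, every linear relation among these dimensions comes from a relation among the indecomposable summands of the bimodules.

As an application, we show that for a boundary of any genus the ungraded module $\CFD(Y)$ is determined by the numbers $\dim\HFhat(W\cup Y)$. For this we express the dimension of sutured Floer homology as a universal linear combination of dimensions of $\HFhat$ of closed manifolds.
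\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bordered sutured Floer homology, introduced by Zarev in \cite{Z1}, attaches an algebra to a sutured surface and a bimodule to a sutured cobordism. Its central result is the pairing theorem, which turns gluing into tensor product and makes the invariants into a functor. In particular, the module $\BSD(Y)$ determines $\SFH(W\cup Y)$ for every $W$ that closes up $Y$. The bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOT1} is a special case.

Less is known in the other direction. In \cite{Z2} Zarev asked whether the bordered invariant can be computed from sutured homology. He recovered its homology, with the action of the homology of the algebra, from sutured Floer groups and gluing maps between them. The higher operations were left as a conjecture. For torus boundary, Hanselman, Rasmussen and Watson \cite{HRW} describe the invariant by immersed curves, whose intersections compute the dimensions of $\HFhat$.

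In this paper we prove that the pairing theorem has a converse for all surfaces, and that the converse requires only dimensions.

\subsection{The converse of the pairing theorem}
We work over $\FF=\ZZ/2$ and disregard gradings, so $\dim$ always means total dimension. We set $\SFH=0$ for unbalanced manifolds. Up to homotopy, $\BSD(Y)$ is a direct sum of indecomposable modules in a unique way.

\begin{THM}\label{thm:main}
Let $Y_1,\ldots,Y_r$ be bordered sutured manifolds with the same bordered boundary $F$, and let $c_1,\ldots,c_r\in\QQ$. The following are equivalent.
\begin{enumerate}
\item For every bordered sutured manifold $W$ with bordered boundary $-F$,
\[\sum_i c_i\dim\SFH(W\cup_F Y_i)=0.\]
\item Every indecomposable module has total multiplicity zero in the formal sum $\sum_i c_i\,\BSD(Y_i)$.
\end{enumerate}
\end{THM}

The implication from (2) to (1) is the pairing theorem. The other one is new. A cobordism from $F_1$ to $F_2$ has bordered boundary $-F_1\sqcup F_2$, and its invariants $\BSD$ and $\BSDA$ determine each other. This gives the following.

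\begin{COR}\label{cor:bimodules}
Two decorated sutured cobordisms $Y_1$ and $Y_2$ between the same surfaces satisfy $\BSDA(Y_1)\simeq\BSDA(Y_2)$, as ungraded bimodules, if and only if
\[\dim\SFH(W\cup Y_1)=\dim\SFH(W\cup Y_2)\]
for every $W$ glued along both ends.
\end{COR}

In the language of \cite{BHMV}, theorem~\ref{thm:main} computes the universal construction for the numerical invariant $\dim\SFH$. The resulting vector space for $F$ is the span of the modules $\BSD(Y)$ in the split Grothendieck group, and cobordisms act by Zarev's functor. The word ``ungraded'' cannot be dropped. For instance, connected sum with $\mathbb{RP}^3$ and with $S^1\times S^2$ both double all dimensions, but they affect the gradings differently.

The algebraic model for theorem~\ref{thm:main} is the theorem of Auslander and Bongartz \cite{Aus,Bon} that a module $M$ is determined by the numbers $\dim\Hom(X,M)$. That result gives no reason for a separating module $X$ to come from a manifold, and this is the difficulty we have to overcome. For discs and annuli we show that surgery on a link detects the composition of morphisms between arbitrary modules. The nilpotence of the radical then leads to a positivity argument. A general surface is reduced to this case by drilling arcs out of the identity cobordism.

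\subsection{Applications}
Sutured Floer homology is known to be an extremal $\spinc$ summand of the Floer homology of a knot or of a closed manifold \cite{J2,Lek}; see also \cite{KM}. For dimensions, no $\spinc$ refinement is needed.

\begin{THM}\label{thm:closures}
Let $(S,\Gamma)$ be a balanced divided surface. There are finitely many connected 3--manifolds $W_j$ with boundary $-S$, and numbers $c_j\in\QQ$, such that
\[\dim\SFH(M,\Gamma)=\sum_j c_j\dim\HFhat(M\cup_S W_j)\]
for every sutured manifold $M$ with boundary $(S,\Gamma)$.
\end{THM}

Combining the two theorems gives a statement in which no sutures appear.

\begin{THM}\label{thm:bordered}
Let $Y_1$ and $Y_2$ be bordered 3--manifolds with the same connected boundary, of any genus. Then $\CFD(Y_1)\simeq\CFD(Y_2)$, as ungraded modules, if and only if
\[\dim\HFhat(W\cup Y_1)=\dim\HFhat(W\cup Y_2)\]
for every bordered 3--manifold $W$ with the opposite boundary.
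\end{THM}

For example, a reparametrization of $\del Y$ preserves the ungraded module $\CFD(Y)$ exactly when the corresponding mutation never changes $\dim\HFhat$.

\subsection{Further questions}
The manifolds $W$ produced by our proof depend on the modules being compared, and they are very large. It would be useful to have a small explicit family. We also do not address whether graded dimensions determine the graded modules.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the results that we use. In section~\ref{sec:local} we realize several small modules as linear combinations of invariants of manifolds, and in section~\ref{sec:surgery} we apply them to surgery on a cylinder. Theorem~\ref{thm:main} is proved in section~\ref{sec:nondeg}, and theorems~\ref{thm:closures} and~\ref{thm:bordered} in section~\ref{sec:applications}.

\section{Geometric modules}\label{sec:prelim}

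\subsection{Results from bordered sutured theory}
Sutured surfaces are always parametrized by arc diagrams, and we draw the sutures $\Gamma$ of a manifold only on the part of its boundary that is not bordered. For $Y$ with bordered boundary $F$, let $A_F$ be the algebra over which $\BSD(Y)$ is defined, and write $[Y]=\BSD(Y)$.

Let $\C(F)$ be the category of ungraded perfect $A_F$--modules. This is the idempotent completion of the homotopy category of finitely generated bounded type $D$ structures. Its morphism spaces are finite dimensional, so decompositions into indecomposables are unique. We call the number of strands the \emph{weight}. The module $[Y]$ has a single weight, which determines and is determined by $\chi(R_+)-\chi(R_-)$. We use the following five facts.

\medskip\noindent\emph{Pairing.}
By \cite[Theorems 1 and 2]{Z1} there is a contraction
\[\C(F_1\sqcup F)\times\C(-F\sqcup F_2)\to\C(F_1\sqcup F_2)\]
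that sends $([Y],[Y'])$ to $[Y\cup_F Y']$, and the cylinder is a unit for it. Thus $\C(-F)$ is identified with perfect right $A_F$--modules, and $\C(-F_1\sqcup F_2)$ with perfect bimodules. We treat the objects of the latter as functors, and its morphisms as natural transformations.

\medskip\noindent\emph{Changes of diagram.}
A \emph{product 1--handle} is a 1--handle attached at two points of $\Gamma$, with two sutures running over it. It adds a band to the Heegaard surface and does not change $[Y]$. Deleting an $\alpha$ arc, or cutting a segment of the arc diagram, shrinks the bordered part of the boundary. On a type $A$ side, either operation restricts the module to the corresponding subalgebra. On a type $D$ side, cutting a segment sets the chords through the cut equal to zero. Reversing the orientation of the Heegaard surface \emph{transposes} $[Y]$, i.e.\ reverses all arrows and passes to the opposite algebra. These statements are immediate from the definitions in \cite{Z1}.

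\medskip\noindent\emph{Elementary caps.}
For a set $s$ of arcs, let $E(s)$ be $F\times[0,1]$, bordered along $F\times\{0\}$, where $R_+$ meets $F\times\{1\}$ in a neighborhood of $S_+$ and of the arcs in $s$. Its module is \emph{elementary}: it has one generator, with idempotent $s$, and no differential \cite{Z2}.

\medskip\noindent\emph{Adjoints.}
For a cobordism $Y$ from $F_1$ to $F_2$, the functor $[Y]$ has right adjoint $[Y^\dagger]$, where $Y^\dagger$ is the mirror of $Y$ with twisting slices attached to its ends. This is the morphism form of the pairing theorem. It expresses the facts that the mirror has the dual bimodule, and that a twisting slice has the algebra as its bimodule; see \cite{Z2}, \cite[Section 2.3]{AL} and \cite{LOT2}. Since $Y\mapsto Y^\dagger$ is a bijection, left adjoints also come from cobordisms with underlying manifold $-Y$. For $X\in\C(F)$, we write $X^\dagger\in\C(-F)$ for the object whose contraction with $X'$ computes $\Hom(X,X')$.

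\medskip\noindent\emph{Degrees.}
The boundaries $\del^\del B$ of periodic domains form the kernel of $H_1(F)\to H_1(Y)$ \cite[Section 4.3]{Z1}, which is isotropic for the intersection form. Suppose that a chord $\rho$ of length one has multiplicity zero in all of them. Then the generators have integer \emph{$\rho$--degrees}, such that every domain from $\xgen$ to $\ygen$ covers $\rho$ with multiplicity $\deg\ygen-\deg\xgen$.

\subsection{Virtually geometric objects}
\begin{defn}
Let $\K(F)$ be the $\QQ$--vector space with basis the isomorphism classes of indecomposable objects of $\C(F)$. Let $\G(F)\subset\K(F)$ be the span of the classes $[Y]$. An object is \emph{virtually geometric} if its class lies in $\G(F)$. An element $\sum c_i[Y_i]\in\G(F)$ is \emph{null} if it satisfies condition (1) of theorem~\ref{thm:main}.
\end{defn}

Virtually geometric objects are closed under sums, tensor products, contraction and transposition. If $X$ and $X\oplus X'$ are virtually geometric, then so is $X'$. A virtually geometric functor sends null elements to null elements. Theorem~\ref{thm:main} says that null elements are zero.

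\section{Discs, annuli and tori}\label{sec:local}

\subsection{Three arc diagrams}
Let $\An$ be the annulus whose arc diagram has two segments, each meeting two arcs $1,2$ in the same order. Let $\TT$ be the punctured torus defined in the same way with three arcs. Let $\DD$ be the disc obtained from $\An$ by cutting the second segment between its two points. In weight one their algebras are given by the quivers
\[
\DD\co 1\xrightarrow{\ c\ }2,\qquad
\An\co 1\overset{x}{\underset{y}{\rightrightarrows}}2,\qquad
\TT\co 1\overset{x_1}{\underset{y_1}{\rightrightarrows}}2\overset{x_2}{\underset{y_2}{\rightrightarrows}}3,
\]
with $x_1y_2=y_1x_2=0$. Let $P_i$ be the elementary module of the arc $i$, with generator $e_i$. A chord from $i$ to $j$ is a morphism $P_i\to P_j$.

For $\DD$ and $\An$ the algebras in weights $0$ and $2$ are $\FF$, and the corresponding summands of the cylinder are elementary. Hence projection to weight one is a virtually geometric functor. In this section we work in weight one on each component.

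The disc has three indecomposables $P_1$, $P_2$ and $\Cone(c)$. There are three nonzero morphisms between distinct ones, and they form an exact triangle. The three modules belong to the balls $C_1$, $C_2$ and $C_3$ whose sutures are three parallel arcs. Rotation of $\DD$ permutes them cyclically.

For the annulus we use Beilinson's equivalence \cite{Bei}, under which $P_1=\OO(-1)$ and $P_2=\OO$ on the projective line with coordinates $x,y$. Since the algebra is hereditary, every object is a sum of line bundles and torsion sheaves. Morphisms are $\Hom\oplus\operatorname{Ext}^1$. Write $E_i=E(\{i\})$. Let $H$ be the 2--handle $D^2\times[0,1]$, bordered along $\An$, with one suture on each end. Its diagram is an annulus with one $\beta$ circle, so $[H]=\Cone(x+y)$. Let
\[h\co P_2\to[H]\]
be the inclusion.

In the standard diagram of the cylinder on $\An$, the two regions that contribute are octagons. We identify $-\An$ with $\An$ so that the resulting module is $\Cone(x\otimes y+y\otimes x)$. This is the structure sheaf of the diagonal, so contraction on $\An$, which is inverse to it, is
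\begin{equation}\label{eq:annulus}
(X,X')\mapsto H^*(\PP^1;X\otimes X').
\end{equation}

\subsection{Polygon diagrams}
Define an object over $p$ copies of $\DD$ by
\[
\St_p=\Cone\Big(\bigoplus_{a=1}^p P_2\otimes\cdots\otimes P_1\otimes\cdots\otimes P_2\longrightarrow P_2^{\otimes p}\Big),
\]
where the $a$--th summand has $P_1$ in position $a$, and maps by $c$ in that position.

\begin{prop}\label{prop:polygons}
The following objects are virtually geometric.
\begin{enumerate}
\item $\Cone(c^{\otimes n})$, over $n$ copies of $\DD$.
\item $\Cone(x\otimes x\otimes x+y\otimes y\otimes y)$, over three copies of $\An$.
\item $\St_p$, for every $p$.
\end{enumerate}
\end{prop}
\begin{proof}
We build diagrams from oriented polygons with alternating $\alpha$ and $\beta$ sides. Their corners are alternately initial and terminal. Some $\alpha$ sides are interrupted in the middle by a Reeb chord. Some pairs of corners of the same type are identified, as opposite quadrants of a crossing, and this joins sides into longer paths. We extend all paths slightly past their last corners. Each open path that does not end on a chord is closed to a circle by a new edge. Any remaining free end is placed on a new segment of the arc diagram. Finally we thicken to a surface, keeping the chords on the boundary.

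The polygons are the only non-boundary regions, and no two of them share an edge. So homological linear independence holds. Each polygon has a unique holomorphic representative and contributes the product of its chords, as in \cite[Sections 8 and 9]{Z1}.

For (1), take one $2n$--gon with a chord on each $\alpha$ side. For (2), take two such hexagons and identify all corresponding corners. In both cases there are just two generators of weight one on every component, namely the set of initial corners and the set of terminal corners. The nonzero positive domains between them are the single polygons. This gives the stated modules.

For (3) we use induction, the case $p=1$ being part of (1). Take $2p$--gons $Q_1,\ldots,Q_p$. Label the terminal corners of $Q_a$ by $z_a$ and by $z_{ab}$, for $b\neq a$. Put a chord on the $\alpha$ side through $z_a$, and identify $z_{ab}$ with $z_{ba}$. If $\sum m_aQ_a$ is a domain from $\xgen$ to $\ygen$, then $z_a$ has coefficient $m_a$ in $\ygen-\xgen$, and $z_{ab}$ has coefficient $m_a+m_b$. So a nonzero positive domain is a single polygon.

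A generator containing the initial corners of $Q_a$ uses the $\alpha$ circle through $z_{ab}$ at a point that is not a corner of $Q_b$. It is therefore incident to exactly one arrow. Consequently the module is a sum of terms $\St_{p'}$ tensored with elementary modules, where $0\leq p'\leq p$ and $\St_0=\FF$. The value $p'=p$ occurs exactly once, at the generator formed by all the points $z_a$ and $z_{ab}$. We cancel the other terms by induction.
\end{proof}

\subsection{Operations on morphisms}
\begin{defn}
A morphism $\varphi$ in $\C(F)$ is \emph{virtually geometric} if the object $\Cone(\varphi\otimes c)\in\C(F\sqcup\DD)$ is.
\end{defn}

This depends only on the isomorphism class of $\varphi$ as an arrow. Such morphisms are closed under direct sums, cancellation of virtually geometric summands, transposition, and virtually geometric functors. They include $c$, and the zero and identity morphisms of virtually geometric objects.

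Every object of weight one on $\DD$ has the form $\Cone(\psi\otimes c)$. By \emph{substituting $\varphi$ for $c$} we mean replacing it with $\Cone(\psi\otimes\varphi)$.

\begin{prop}\label{prop:operations}
Let $\varphi\co X\to X'$ be virtually geometric. Then so are $X$, $X'$, and the projection $\Cone(\varphi)\to X$. Substituting $\varphi$ for $c$ preserves virtually geometric objects. Tensor products of virtually geometric morphisms are virtually geometric.
\end{prop}
\begin{proof}
Contracting $\Cone(\varphi\otimes c)$ with the triangle of indecomposable right modules over the disc gives the triangle $X\to X'\to\Cone(\varphi)\to X$. This proves the claim about $X$ and $X'$.

Each morphism $c^*$ in the triangle of right modules is the image of $c$ under a diffeomorphism $\DD\to-\DD$. So if $\Cone(\psi\otimes c)$ is virtually geometric, then so is $\Cone(\psi\otimes c^*)$. Contracting it with $\Cone(\varphi\otimes c)$ substitutes for $c$ any one of the three maps in the triangle of $\varphi$. The remaining claims follow by substituting into $\Cone(c^{\otimes2})$ and $\Cone(c^{\otimes3})$.
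\end{proof}

\subsection{Attaching a 2--handle}
Shrinking one end of the cylinder on $\An$ to $\DD$ gives cobordisms $\iota$ from $\DD$ to $\An$, and $\pi$ from $\An$ to $\DD$. On type $D$ structures $\iota$ replaces $c$ by $x$, while $\pi$ replaces $x$ by $c$ and $y$ by $0$. On manifolds we have $\iota(C_i)=E_i$ for $i=1,2$, and $\pi(H)=C_3$. The manifold $\pi(E_2)$ is $C_2$ with a product 1--handle, namely the thickening of the band $\An\setminus\DD$.

\begin{prop}\label{prop:twist}
There is a power $\tau$ of the Dehn twist of $\An$ with $\tau(E_1)=E_2$, and a virtually geometric transformation $\eta\co\id\to\tau$ with $\eta(P_1)=x$. Moreover $\tau\OO(m)\cong\OO(m+1)$, and $\tau$ preserves the pair $\{x,y\}$ of morphisms between consecutive line bundles.
\end{prop}
\begin{proof}
In $\iota$, declare a collar inside one component of $\del\An\times[0,1]$ to be a new bordered annulus. The sutures of $E_1$ and of $E_2$ are two spanning arcs. So filling $\DD$ with $C_1$ or $C_2$ now gives a mapping cylinder. We parametrize the new annulus so that the first is the identity, and call the second $\tau$. The morphism $c$ induces $\eta$. Filling the new annulus with $E_1$ recovers $\iota$, so $\eta(P_1)=\iota(c)=x$.

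Line bundles are the objects whose endomorphism algebra is $\FF$. There are no nonzero morphisms from $\OO(m)$ to $\OO(m')$ exactly when $m'=m-1$. Since $\tau\OO(-1)=\OO$, induction in both directions gives $\tau\OO(m)\cong\OO(m+1)$. Finally $\tau(H)=H$, and $x+y$ is the only one of the three nonzero linear forms with cone $[H]$.
\end{proof}

\begin{prop}\label{prop:h}
The morphism $h$ is virtually geometric.
\end{prop}
\begin{proof}
Let $\{x',y'\}=\{x,y\}$ be ordered so that $\tau^2x'=y$ and $\tau^2y'=x$. Exchanging the two segments is a symmetry of $\An$. So by proposition~\ref{prop:polygons} the object
\[\Cone(x\otimes x\otimes x'+y\otimes y\otimes y')\]
is virtually geometric. Apply $\tau^2\eta\tau^{-1}\co\tau\to\tau^2$ to the third factor, and then contract the last two factors by Eq.~(\ref{eq:annulus}). Since $H^*(\OO(-1))=0$, we obtain a virtually geometric morphism
\[
P_2\otimes H^0(\OO(1))\longrightarrow
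\Cone\Big(P_1\xrightarrow{(x+y)\otimes xy}P_2\otimes H^0(\OO(2))\Big).
\]
It is multiplication by $\tau^2x\in\{x,y\}$. In the monomial bases it is the direct sum of $h$, $\id_{P_2}$, and $0\to P_2$. We cancel the last two summands.
\end{proof}

Suppose $Y'$ is obtained from $Y$ by attaching product 1--handles, and then copies of $H$ along $m$ disjoint curves, each meeting $\Gamma$ twice. Declare neighborhoods of the curves to be bordered annuli, parametrized so that filling them with $E_2$ restores the old sutures. Then $h^{\otimes m}$ induces a morphism $[Y]\to[Y']$. We call any arrow isomorphic to it a \emph{handle morphism} from $Y$ to $Y'$. Handle morphisms are virtually geometric, by propositions~\ref{prop:operations} and~\ref{prop:h}. They remain handle morphisms when a cobordism is glued to the bordered boundary.

This definition is modeled on the gluing maps of \cite{HKM}, and the second statement below is modeled on the decomposition of a bypass into contact handles \cite{Oz}.

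\begin{prop}\label{prop:handles}
The following statements hold.
\begin{enumerate}
\item If $\End([Y'])=\FF$, then a composite of handle morphisms from $Y$ to $Y'$ and from $Y'$ to $Y''$ is a handle morphism.
\item Both $x$ and $y$ are handle morphisms from $\tau^m(E_1)$ to $\tau^{m+1}(E_1)$, for all $m\in\ZZ$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), the first $m$ 2--handles meet $\del Y'$ in discs containing one suture each. We can isotope the feet of the new 1--handles, and the $m'$ new annuli, off these discs. Then all the 2--handles can be attached at once. We have
\[h^{\otimes(m+m')}=(\id\otimes h^{\otimes m'})\circ(h^{\otimes m}\otimes\id).\]
By the pairing theorem the two factors induce arrows isomorphic to the given ones. The identifications in the middle agree, since $[Y']$ has no nontrivial automorphisms.

For (2), the arrow $\pi(h)$ is a nonzero handle morphism from $C_2$ to $C_3$. Rotating the disc, we see that $c$ is a handle morphism from $C_1$ to $C_2$. Applying $\iota$ gives $x$, from $E_1$ to $E_2$. By symmetry we also get $y$. Now apply $\tau^m$.
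\end{proof}

\subsection{The surgery morphism}
Each pair $i<j$ of arcs of $\TT$ spans a copy of $\An$. Shrinking the incoming end of the cylinder on $\TT$ gives a cobordism $J_{ij}$ from $\An$ to $\TT$. Its functor regards a type $D$ structure as one over the larger algebra, and it is fully faithful.

The manifolds $H_{ij}=J_{ij}(H)$ are solid tori, whose meridians intersect pairwise once. In each of them the rest of the boundary is a disc with two sutures and a strip of $R_-$ between them. Let
\[f\co[H_{23}]\to[H_{12}]\]
send $e_2$ to $e_2$ and $e_3$ to $0$. Canceling the two copies of $e_2$ gives
\begin{equation}\label{eq:triangle}
\Cone(f)\simeq\Cone(x_1x_2+y_1y_2)=[H_{13}].
\end{equation}
This is the surgery triangle, in the form of \cite[Chapter 11]{LOT1}.

We will realize two approximations to $f$, in each of which one solid torus is unrolled. Let $H_{23}^{(n)}$ have generators $e_2^j$ for $|j|\leq n$ and $e_3^j$ for $-n<j\leq n$. Let $H_{12}^{(n)}$ have generators $e_2^j$ for $|j|\leq n$ and $e_1^j$ for $-n\leq j<n$. Their differentials are, respectively,
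\[
\delta e_2^j=x_2\otimes e_3^j+y_2\otimes e_3^{j+1},\qquad
\delta e_1^j=x_1\otimes e_2^j+y_1\otimes e_2^{j+1},
\]
where missing generators are zero. Define $f_n\co H_{23}^{(n)}\to[H_{12}]$ by $e_2^0\mapsto e_2$, and $f_n'\co[H_{23}]\to H_{12}^{(n)}$ by $e_2\mapsto e_2^0$. All other generators map to zero.

\begin{prop}\label{prop:unrolled}
The morphisms $f_n$ and $f_n'$ are virtually geometric.
\end{prop}
\begin{proof}
The module $H_{23}^{(n)}$ is the image under $J_{23}$ of the cone of a surjection $\OO(-1)^{2n+1}\to\OO^{2n}$. The kernel of this surjection is $\OO(-2n-1)$, embedded by the monomials $x^{n-j}y^{n+j}$. Hence
\[f_n\cong J_{12}(h)\circ J_{23}(x^ny^n).\]
We have $J_{23}(E_1)=J_{12}(E_2)$ as manifolds. By proposition~\ref{prop:handles}, $f_n$ is a handle morphism. Its transpose, after exchanging the labels $1$ and $3$, is $f_n'$.
\end{proof}

\section{Surgery on a cylinder}\label{sec:surgery}

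In this section $F$ is a disjoint union of discs and annuli, with any number of sutures. Let $\Ft=F\sqcup-F$, and let $\Delta\in\C(\Ft)$ be the module of the cylinder $F\times[0,1]$. Let $k$ be an algebraic closure of $\FF$.

\begin{thm}\label{thm:surgery}
There are finitely many natural transformations $\theta_b\co\id\to U_b$ of functors on $\C(\Ft)$ with the following properties, the last two holding over $k$.
\begin{enumerate}
\item The direct sum $\bigoplus_b\theta_b$ is virtually geometric.
\item If $Z$ has the same weight as $\Delta$, then $U_b(Z)$ is a summand of a sum of copies of $\Delta$.
\item For each indecomposable summand $\Delta'$ of $\Delta$ there is an index $b$, such that every morphism $Z\to\Delta'$ factors through $\theta_b(Z)$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the section. We will use a consequence of naturality: if $\theta\co\id\to U$ is a natural transformation and $\theta(X)$ is split injective, then every morphism $Z\to X$ factors through $\theta(Z)$.

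\subsection{The link}
Let $S_-^0$ consist of a middle subinterval of each component of $S_-(F)$, and let
\[\Sigma=\Ft\cup(S_-^0\times[0,1])\subset\del(F\times[0,1]).\]
This is a sutured surface, whose arc diagram is that of $\Ft$ with additional arcs. Its complement $\Sigma'$ in $\del(F\times[0,1])$ is a union of discs. Each of them contains two sutures, with a strip of $R_+$ between them. Let $L\in\C(\Sigma)$ be the module of $F\times[0,1]$, bordered along all of $\Sigma$.

Choose disjoint arcs $d_i\subset F$ with ends on $S_-^0$, which cut $F$ into discs containing one component of $S_+$ each. They are the edges of a spine of $F$, whose vertices are the components of $S_-^0$. After sliding arcs, we may assume that the unique cycle in each annulus is a single loop. The other edges form a forest.

Let $K_i=\del(d_i\times[0,1])\subset\Sigma$. Then $F\times[0,1]$ is obtained from a collar of $\Sigma$ by attaching 2--handles along the $K_i$, and surgery on $\Sigma$ along these curves gives $\Sigma'$. The curves of the forest are linearly independent in $H_1(\Sigma)/H_1(\Ft)$, while those of the loops vanish there.

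Now place the $K_i$ in the middle level of the identity cobordism $\Sigma\times[0,1]$. Within that level, join them to the boundary by disjoint arcs that avoid the other curves. Push a finger of $R_-$ through the end of each arc. A neighborhood of $K_i$ and its arc is then a solid torus attached along a copy $\TT_i$ of $\TT$. We parametrize $\TT_i$ so that this solid torus is $H_{23}$, and so that $H_{12}$ performs surgery with the surface framing. The tensor product of the morphisms $f$ induces
\[\theta_\Sigma\co\id\to U_\Sigma,\]
where $U_\Sigma$ is the functor of the surgered cylinder.

\begin{prop}\label{prop:link}
On objects with the same weight as $L$, the values of $U_\Sigma$ are sums of copies of $L$. The morphism $\theta_\Sigma(L)$ is split injective.
\end{prop}
\begin{proof}
The middle level of the surgered cylinder is $\Sigma'$, and the outgoing half is $F\times[0,1]$ with both $\Sigma$ and $\Sigma'$ bordered. Each disc of $\Sigma'$ has algebra $\FF\times\FF$, with one factor for each of the two ways of connecting its sutures. So every value of $U_\Sigma$ is a sum of modules of $F\times[0,1]$, with some choice of sutures on these discs. For $L$ we choose $R_+$ to be connected on every disc, and all other choices give a different weight. Since $U_\Sigma$ preserves weight, the first claim follows.

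When we glue the manifold of $L$ to the incoming end, the $K_i$ bound disjoint discs that avoid the connecting arcs. A neighborhood of such a disc, together with its arc and finger, is a ball with one suture, attached to the rest by a product 1--handle. So $\theta_\Sigma(L)$ is the tensor product of $\id_L$ with maps
\[\FF=\HFhat(S^3)\to\HFhat(S^1\times S^2)=\FF^2.\]
By Eq.~(\ref{eq:triangle}), the cone of each map computes $\HFhat$ of a $\pm1$ surgery on the unknot. It has dimension one, so the map is injective.
\end{proof}

Let $I^*$ be the cylinder on $\Sigma$ with its outgoing end shrunk to $\Ft$. Then $I^*L=\Delta$. On type $A$ modules $I^*$ is the restriction $M\mapsto Me$ to a subalgebra $eAe$, for an idempotent $e$. Its left adjoint $I_!$ is induction, so $I^*I_!\cong\id$. We set
\[\theta=I^*\theta_\Sigma I_!\co\id\to U,\qquad U=I^*U_\Sigma I_!.\]
On objects with the weight of $\Delta$, the values of $U$ are sums of copies of $\Delta$. By proposition~\ref{prop:link}, the counit $I_!\Delta\to L$ factors through $\theta_\Sigma(I_!\Delta)$. Applying $I^*$, we see that $\theta(\Delta)$ is split injective.

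\subsection{Unrolling}
The functor $I_!$ comes from a cobordism with underlying manifold $\Sigma\times[0,1]$. Thus $\theta$ is obtained by filling in the surfaces $\TT_i$ of a bordered sutured manifold $N$. As a manifold, $N$ is $\Sigma\times[0,1]$ with the knots and their arcs removed. Its other bordered boundary is $\Ft\times\{0,1\}$.

Let $m_i$ be the meridian of $K_i$, and $l_i$ the longitude given by the surface framing. Consider a class in the first homology of the bordered boundary that vanishes in $N$. Let $p_il_i+q_im_i$ be its component on $\TT_i$. Projecting to $H_1(\Sigma)/H_1(\Ft)$ shows that $p_i=0$ for the edges of the forest. For a loop, $l_i$ is homologous in $N$ to a class in $\Ft\times\{0\}$. The kernel is isotropic, and the intersection form of the planar surface $\Ft$ is zero. It follows that $q_i=0$ for the loops.

Up to sign $m_i=x_2-y_2$ and $l_i=x_1-y_1$. Hence the generators for $N$ have a $y_1$--degree for each edge of the forest, and a $y_2$--degree for each loop. Write the resulting multi-degree as $(a,b)$, with $a$ for the forest and $b$ for the loops. Choose a finite box $B$ that contains the multi-degrees of all generators.

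We treat the $\TT_i$ as type $A$ sides. Since $H_{23}$ does not involve $y_1$, the source of $\theta$ splits by degree as $\id=\bigoplus_aV^a$. Similarly $U=\bigoplus_bU^b$. Let $\theta_{b,a}\co V^a\to U^b$, for $(a,b)\in B$, be the components of $\theta$.

\begin{proof}[Proof of theorem~\ref{thm:surgery}]
In the definition of $\theta$, replace $f$ by $f_n$ for each loop, and by $f_n'$ for each edge of the forest. The resulting morphism $\theta^{(n)}$ is virtually geometric, by propositions~\ref{prop:operations} and~\ref{prop:unrolled}.

Grade its source and target by the multi-degree of the generator of $N$, minus the superscripts $j$ on the unrolled factors. The bimodule operations and $\theta^{(n)}$ preserve this grading. Let $n$ be larger than the size of $B$. In a degree $(a,b)\in B$ the superscripts are determined by the generator of $N$, and they never reach the ends of their range. So this part of $\theta^{(n)}$ is exactly $\theta_{b,a}$. In a degree outside $B$ either the source or the target vanishes. Thus
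\[\theta^{(n)}\cong\bigoplus_{(a,b)\in B}\theta_{b,a}\ \oplus\ (V'\to0)\ \oplus\ (0\to U').\]
The source of $\theta^{(n)}$ is the sum of $V'$ and copies of $\id$, and its target is the sum of $U'$ and copies of $U$. So $V'$ and $U'$ are virtually geometric, and we may cancel them.

Set $\theta_b=\bigoplus_a\theta_{b,a}$. It maps $\id$ to a sum $U_b$ of copies of $U^b$. We have proved (1), and (2) holds because $U^b$ is a summand of $U$. The transformation $\theta$ factors through $(\theta_b)_b\co\id\to\bigoplus_bU_b$. Since $\theta(\Delta')$ is split injective, $\id_{\Delta'}$ is a sum of endomorphisms, each of which factors through one $\theta_b(\Delta')$. The ring $\End(\Delta')$ is local, so one of them is invertible. For that $b$ the morphism $\theta_b(\Delta')$ is split injective, which gives (3).
\end{proof}

\section{Non-degeneracy of the pairing}\label{sec:nondeg}

From now on we extend scalars to $k$. This preserves dimensions, and is injective on $\K(F)$ by the Noether--Deuring theorem. An indecomposable $M$ then has a residue homomorphism $\epsilon\co\End(M)\to k$.

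\subsection{Discs and annuli}
\begin{thm}\label{thm:planar}
If $F$ is a disjoint union of discs and annuli, then every null element of $\G(F)$ is zero.
\end{thm}
\begin{proof}
Let $v=\sum c_i[Y_i]$ be null. Each $W$ pairs nontrivially with only one weight, so we may assume that all the $Y_i$ have the same weight. Let $M_1,\ldots,M_m$ be the distinct indecomposable summands of their modules. Write
\[v=\sum_lv_lM_l,\qquad u=\sum_i[Y_i]=\sum_lu_lM_l,\qquad r_l=v_l/u_l,\]
where all $u_l>0$. Choose $N\geq1$ so that the $N$--th power of the radical of $\End(\bigoplus M_l)$ vanishes. Let $q=2N$, and let $n$ be large.

For $\mathbf i,\mathbf j\in\{1,\ldots,m\}^n$, consider the object $\bigotimes_{a=1}^n(M_{j_a}\otimes M_{i_a}^\dagger)$. Contracting the two factors with each index $a$ gives, in homology,
\[V=\bigotimes_{a=1}^n\Hom(M_{i_a},M_{j_a}).\]
Let $\sigma=(a_1,\ldots,a_q)$ be a sequence of distinct indices. Before contracting, we can apply one of the transformations $\theta_b$ to each of the $q-1$ disjoint pairs
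\begin{equation}\label{eq:pairs}
M_{j_{a_s}}\otimes M_{i_{a_{s+1}}}^\dagger\in\C(\Ft),\qquad s=1,\ldots,q-1.
\end{equation}
Let $\beta$ denote a choice of $b$ for every $\sigma$ and $s$. Let $\theta_{\sigma,\beta}$ be the resulting natural transformation, and $\ker\theta_{\sigma,\beta}\subset V$ the kernel of the map that it induces. Define
\[d(\mathbf i,\mathbf j)=\sum_\beta\dim\Big(V\Big/\sum_\sigma\ker\theta_{\sigma,\beta}\Big)\geq0.\]
We establish three properties of $d$.

\medskip\noindent\emph{(a) The function $d$ is given by pairing with an element of $\G$.}
For each $\sigma$, the direct sum of the transformations over all choices of $b$ is virtually geometric, by theorem~\ref{thm:surgery} and proposition~\ref{prop:operations}. So is the direct sum of the projections from their cones to $\id$. Substitute these morphisms into $\St_p$, where $p$ is the number of sequences $\sigma$, and compose the $p$ functors in each term. This shows that $\bigoplus_\beta T_\beta$ is virtually geometric, where
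\[T_\beta=\Cone\Big(\bigoplus_\sigma\Cone(\theta_{\sigma,\beta})\to\id\Big).\]
Write $|T|$ for the dimension obtained by applying a functor $T$ and then contracting. The image of $\Cone(\theta_{\sigma,\beta})$ in $V$ is $\ker\theta_{\sigma,\beta}$. Therefore
\[2d=\sum_\beta\Big(|T_\beta|+|\id|-\sum_\sigma|\Cone(\theta_{\sigma,\beta})|\Big),\]
which proves (a).

\medskip\noindent\emph{(b) If $d(\mathbf i,\mathbf j)>0$, then there is an $l$ such that fewer than $q$ of the $j_a$ differ from $l$.}
As a functor, the object in Eq.~(\ref{eq:pairs}) is $M_{j_{a_s}}\otimes\Hom(M_{i_{a_{s+1}}},\cdot\,)$. A morphism from it to $\Delta$ is thus the same as an element $g_s\in\Hom(M_{j_{a_s}},M_{i_{a_{s+1}}})$. A choice of $g_1,\ldots,g_{q-1}$ induces the map on $V$ given by
\begin{equation}\label{eq:composite}
\varphi_{a_1}\otimes\cdots\otimes\varphi_{a_q}\longmapsto
\varphi_{a_q}g_{q-1}\varphi_{a_{q-1}}\cdots g_1\varphi_{a_1}
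\end{equation}
on the factors in $\sigma$, and by the identity on the others. The objects in Eq.~(\ref{eq:pairs}) have the weight of $\Delta$. So by theorem~\ref{thm:surgery}(2), if all the maps (\ref{eq:composite}) vanish for some $\sigma$, then $\ker\theta_{\sigma,\beta}=V$ for all $\beta$, and $d=0$.

Call a pair $\{a,a'\}$ \emph{mixed} if $i_a,j_a,i_{a'},j_{a'}$ are not all equal. Suppose there are $N$ disjoint mixed pairs, and let $\sigma$ list them one after another. Each of them contributes a factor in the radical to Eq.~(\ref{eq:composite}), so $d=0$. Hence, when $d>0$, a maximal family of disjoint mixed pairs covers fewer than $q$ indices. On the remaining indices all the $i_a$ and $j_a$ agree. This proves (b).

\medskip\noindent\emph{(c) If all the $i_a$ and $j_a$ are equal to $l$, then $d(\mathbf i,\mathbf j)>0$.}
The identity of $M_l$ gives a morphism $M_l\otimes M_l^\dagger\to\Delta$. Split it into components, according to a decomposition of $\Delta$ into indecomposables. Some component $g\in\End(M_l)$ has $\epsilon(g)\neq0$. By theorem~\ref{thm:surgery}(3) it factors through some $\theta_b$. Let $\beta$ be the constant choice $b$. Then $\ker\theta_{\sigma,\beta}$ is killed by the map (\ref{eq:composite}) with all $g_s=g$, and hence by $\epsilon^{\otimes n}$. This nonzero functional does not depend on $\sigma$, which proves (c).

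\medskip
Now let $S\subset\{1,\ldots,n\}$ have $q$ elements. In the multilinear function $d$, insert $u^\dagger$ for every $M_{i_a}^\dagger$. For $M_{j_a}$, insert $v$ if $a\in S$, and $u$ otherwise. The result is zero by (a), since $v$ is null and all the other entries lie in $\G$. Summing over $S$ gives
\begin{equation}\label{eq:positive}
\sum_{\mathbf i,\mathbf j}d(\mathbf i,\mathbf j)\Big(\prod_au_{i_a}u_{j_a}\Big)\,e_q(r_{j_1},\ldots,r_{j_n})=0,
\end{equation}
where $e_q$ is the elementary symmetric polynomial.

Consider a term with $d>0$, and let $l$ be as in (b). If $r_l=0$, then fewer than $q$ arguments of $e_q$ are nonzero, and the term vanishes. If $r_l\neq0$, then
\[e_q(r_{j_1},\ldots,r_{j_n})=\binom nq\big(r_l^q+O(1/n)\big),\]
with a constant depending only on $q$ and $r_1,\ldots,r_m$. Since $q$ is even, this is positive for large $n$. So all terms of Eq.~(\ref{eq:positive}) are non-negative. By (c), any $l$ with $r_l\neq0$ would give a positive term. Therefore $v=0$.
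\end{proof}

\subsection{Arbitrary surfaces}
The reduction to theorem~\ref{thm:planar} passes through twisted coefficients. Bimodules that twist coefficients were used for detection results in \cite{AL}.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let $v=\sum c_i[Y_i]=\sum v_lM_l$ be null, with the $M_l$ as above. Adding arcs to the arc diagram gives a fully faithful functor that comes from a cobordism, just as for $J_{ij}$. So we may assume that $F$ is connected. We will show that $v_l=0$ whenever $M_l$ is a summand of $[Y_1]$. The same argument applies to each $Y_i$.

The kernel $\Lambda$ of $H_1(F;\QQ)\to H_1(Y_1;\QQ)$ is isotropic. It is therefore contained in the span of the boundary curves and of $g(F)$ disjoint curves that together do not separate $F$. Write $F$ as a boundary connected sum of annuli and punctured tori, with one of these $g(F)$ curves in each torus. Cut along the summing arcs, and cut each torus along an arc parallel to its curve. This gives disjoint arcs $a_1,\ldots,a_p$ that cut $F$ into annuli and discs, and that have intersection number zero with $\Lambda$.

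In $F\times[0,1]$, isotope the sutures to pass through the ends of the arcs $a_j\times\{1/2\}$. A neighborhood of each arc is then a copy of $H$. For $\mathbf n\in\ZZ^p$, let $\Psi_{\mathbf n}$ be the cobordism obtained by replacing the $j$--th copy with the cap $\tau^{n_j}(E_2)$, whose module is $\OO(n_j)$. As a manifold, this is the cylinder with the arcs drilled out. Its middle level is a union of annuli and discs, and we may isotope the sutures to meet every boundary circle of that level. So $\Psi_{\mathbf n}$ factors through a sutured surface to which theorem~\ref{thm:planar} applies. Hence
\begin{equation}\label{eq:drilled}
\Psi_{\mathbf n}(v)=0\quad\text{for all }\mathbf n.
\end{equation}

Let $k'=k(t_1,\ldots,t_p)$. Let $\Psi$ be the functor over $k'$ obtained by using $\Cone(x+t_jy)$ in place of the $j$--th copy of $[H]$. We need three facts about it.

First, the objects $\Psi(M_l)$ are indecomposable and pairwise non-isomorphic. Indeed, $\Psi$ is defined over $k[t_1,\ldots,t_p]$, and it is equivalent to the identity when all $t_j=1$. The map that it induces on morphism complexes has a finitely generated free cone. This cone is acyclic at $t_j=1$, and hence over $k'$. So $\Psi$ is fully faithful on the $M_l\otimes k'$.

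Second, $\Psi[Y_1]\cong[Y_1]\otimes k'$. Consider $Y_1$ with the pushed-in arcs drilled out, and with their meridians bordered. Suppose that a class $z\in H_1(F)$ is homologous there to a combination of meridians. Then $z\in\Lambda$, and the coefficient of the $j$--th meridian is $\pm z\cdot a_j=0$. So the generators have a $y$--degree $\deg_j$ for each annulus. Multiplying each generator by $\prod_jt_j^{\deg_j}$ gives the isomorphism.

Third, for an indecomposable $M$ over $k$, the multiplicity of $M\otimes k'$ in $\Psi(v)$ is zero. To see this, let $Z$ be a finite dimensional right module over $k$. By Eq.~(\ref{eq:drilled}),
\[\sum_lv_l\dim H_*(Z\boxtimes\Psi_{\mathbf n}(M_l))=0.\]
By Eq.~(\ref{eq:annulus}), as a function of $n_1$ each dimension has the form $\dim H^*(\PP^1;\mathcal E(n_1))$, for a coherent sheaf $\mathcal E$. For large $n_1$ its first difference is the rank of $\mathcal E$. This rank is also the dimension obtained by using $\Cone(x+t_1y)$ over $k(t_1)$. Repeating this for the other variables in turn, we get
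\begin{equation}\label{eq:generic}
\sum_lv_l\dim_{k'}H_*(Z\boxtimes\Psi(M_l))=0.
\end{equation}
Now the multiplicity of $M$ in any $X$ is the rank of
\[\Hom(M,X)\to\Hom(X,M)^*,\qquad\varphi\mapsto\big(\psi\mapsto\epsilon(\psi\varphi)\big),\]
and the same holds over $k'$. This map is induced by a morphism of finite dimensional right modules over $k$. Its rank is a linear combination of the dimensions for the source, the target and the cone. So the third fact follows from Eq.~(\ref{eq:generic}).

Let $M_l$ be a summand of $[Y_1]$. By the first two facts, $\Psi(M_l)\cong M\otimes k'$ for some indecomposable summand $M$ of $[Y_1]$, and the multiplicity of this object in $\Psi(v)$ is $v_l$. By the third fact, $v_l=0$.
\end{proof}

\section{Applications}\label{sec:applications}

We prove theorem~\ref{thm:closures} in two steps. We first reduce to manifolds bounded by tori, and then we fill in the tori.

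\subsection{Closing up along pairs of pants}
\begin{prop}\label{prop:fold}
Let $\gamma$ be a simple closed curve in $R_\pm$, both sides of which can be joined to $\Gamma$ without crossing $\gamma$. Adding two sutures parallel to $\gamma$ doubles $\dim\SFH$.
\end{prop}
\begin{proof}
Push $\Gamma$ into an annular neighborhood of $\gamma$ from both sides. This splits off a cap $E(\varnothing)$ or $E(\{1,2\})$ along $\An$. In these weights the algebra is $\FF$. The new sutures change the cap but not its weight, so they multiply the dimension by a universal constant. Solid tori with two and four longitudinal sutures have dimensions $1$ and $2$ \cite{J3}, so the constant is $2$.
\end{proof}

\begin{prop}\label{prop:pants}
Suppose all components of $R_\pm$ in $(M,\Gamma)$ are annuli. Let $S_1,\ldots,S_m$ be disjoint properly embedded pairs of pants, whose boundary curves are cores of distinct components of $R_+$. Then $\dim\SFH(M,\Gamma)$ is the sum, over all $2^m$ orientations of $\bigcup S_j$, of $\dim\SFH$ of the manifold obtained by decomposing along $\bigcup S_j$.
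\end{prop}
\begin{proof}
The manifold is strongly balanced, and with any orientations the surfaces are nice decomposing surfaces in the sense of \cite{J3}. Fix a boundary trivialization $t$. For a connected nice surface $S$, Juh\'asz shows that $\SFH(M,\Gamma,\s)\neq0$ implies
\[\langle c_1(\s,t),[S]\rangle\geq\chi(S)+I(S)-r(S,t)\]
\cite[Theorem 4.1]{J3}, and that equality characterizes the structures that are outer for $S$ \cite[Lemma 3.10]{J2}. Here $I(S_j)=0$, since $\del S_j$ misses the sutures. The rotation number $r$ changes sign with the orientation.

Applying the inequality to $S_j$ and to $-S_j$ confines $\langle c_1(\s,t),[S_j]\rangle$ to an interval of length $-2\chi(S_j)=2$. The possible values have the parity of the endpoints. So each $\s$ in the support is outer for exactly one orientation of each $S_j$. The claim now follows from the decomposition formula \cite[Theorem 1.3]{J2}, which identifies the homology of the decomposed manifold with the sum over the outer structures.
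\end{proof}

\begin{prop}\label{prop:toral}
The number $\dim\SFH(M,\Gamma)$ is a rational linear combination of numbers $\dim\SFH(M\cup W)$, where each $W$ is connected, and $M\cup W$ is bounded by tori with two essential sutures each. The manifolds $W$ and the coefficients depend only on $(\del M,\Gamma)$.
\end{prop}
\begin{proof}
After attaching product 1--handles, we may assume that $\Gamma$ is connected and that $R_+$ and $R_-$ have positive genus. Cut each of them into pairs of pants, beginning with non-separating curves that make it planar. Together with $\Gamma$, these curves divide $\del M$ into a set $\mathcal P$ of $2m$ pairs of pants, joined by annuli.

For an $m$--element subset $A\subset\mathcal P$, define sutures $\Gamma_A$ as follows. The pants in $A$ are positive and the others are negative. Each annulus is divided into three parallel annuli, with signs $+,-,+$. Let $s(A)=\dim\SFH(M,\Gamma_A)$. If $A_0$ is the set of pants in $R_+$, then $\dim\SFH(M,\Gamma)$ is $s(A_0)$ times a fixed power of $2$, by proposition~\ref{prop:fold}.

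We also have $s(A)=s(A^c)$. Indeed, exchanging $R_+$ and $R_-$ preserves the dimension. After this exchange, $\Gamma_{A^c}$ differs from $\Gamma_A$ only in the numbers of sutures in the annuli. These numbers are at least two, they have the same parities, and they have the same sum. So proposition~\ref{prop:fold} applies again.

For a perfect matching $\mu$ of $\mathcal P$, glue matched pants together by orientation reversing maps. The result $M_\mu$ is bounded by tori, which are made of the annuli with their signs. By proposition~\ref{prop:pants},
\begin{equation}\label{eq:matching}
\dim\SFH(M_\mu)=\sum_As(A),
\end{equation}
where $A$ runs over the subsets containing one member of each pair of $\mu$.

To invert this relation, let $O(2,\mathbb C)$ act on the plane with basis $w_+,w_-$, preserving $w_+\otimes w_-+w_-\otimes w_+$. In the tensor power indexed by $\mathcal P$, let $w_A$ be the basis tensor with $w_+$ exactly in the positions in $A$. By the first fundamental theorem of invariant theory \cite{Weyl}, the invariants are spanned by the sums $\sum_Aw_A$, taken as in Eq.~(\ref{eq:matching}), for the various $\mu$. The tensor $w_{A_0}+w_{A_0^c}$ is invariant, so it is a linear combination of them, and we may take the coefficients to be rational. Hence $2s(A_0)$ is the same combination of the numbers $\dim\SFH(M_\mu)$. Finally, proposition~\ref{prop:fold} lets us reduce to two sutures on each torus.
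\end{proof}

\subsection{Filling in a sutured torus}
We use the torus algebra of \cite[Chapter 11]{LOT1}, with idempotents $\iota_0,\iota_1$ and chords $\rho_1,\rho_2,\rho_3$. As in \cite[Section 10.2]{Z1}, a bordered torus is regarded as a punctured torus together with a disc containing one suture.

Let $Q$ be $T^2\times[0,1]$, with $T^2\times\{0\}$ bordered in this way, and with two sutures on $T^2\times\{1\}$ in the class of $\rho_{23}$. Let $X_8$ and $X_0$ be the $0$--framed complements of the figure-eight knot and of the unknot.

\begin{prop}\label{prop:eight}
We have $\CFD(X_8)\simeq\CFD(X_0)\oplus\BSD(Q)$.
\end{prop}
\begin{proof}
Take a reduced model for $\BSD(Q)$. The bordered surface carries $H_1(Q)$ isomorphically. So the generators have positions in the plane, which an arrow changes by the sum of the following vectors over its chords:
\[\rho_1\mapsto(\tfrac12,-\tfrac12),\qquad\rho_2\mapsto(\tfrac12,\tfrac12),\qquad\rho_3\mapsto(-\tfrac12,\tfrac12).\]
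The generators in one idempotent give $\SFH$ of $Q$ with an elementary cap, and their positions record the $\spinc$--structures.

For $\iota_0$ the sutures on the two tori are parallel. This manifold decomposes along a product annulus into a solid torus with six longitudinal sutures, so it has dimensions $1,2,1$ along the class of the sutures \cite{J3}. We get a generator $t$ at $(0,1)$, a two dimensional space $V$ at $(0,0)$, and a generator $b$ at $(0,-1)$. For $\iota_1$ the manifold is the complement of the Hopf link with meridional sutures. We get four generators at the corners of a unit square.

Let $Z$ be the right module with basis $p_0,\ldots,p_3$, where $p_{i-1}\rho_i=p_i$, and where longer chords act by composition. It is $\BSA$ of the diagram whose $\beta$ curve runs parallel to the boundary across all four ends of the $\alpha$ arcs, and closes up over a band. Gluing the corresponding cap to $Q$ gives $T^2\times[0,1]$ with only contractible sutures on one end. This manifold is irreducible and not taut, so $Z\boxtimes\BSD(Q)$ is acyclic \cite[Proposition 9.18]{J1}.

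This complex splits according to position. None of $p_0\otimes t$, $p_2\otimes t$, $p_0\otimes b$, $p_2\otimes b$ can be alone in its summand. This forces the four $\iota_1$ generators to be $r_\pm$ at $(\frac12,\pm\frac12)$, and $l_\pm$ at $(-\frac12,\pm\frac12)$. Four of the summands are then two dimensional. Their acyclicity, together with the positions, gives
\begin{align*}
\delta t&=\rho_1\otimes r_+, & \delta b&=\rho_3\otimes l_-+\rho_{123}\otimes r_-,\\
\delta l_+&=\rho_2\otimes t, & \delta l_-&=\rho_2\otimes e+\kappa\,\rho_{23}\otimes l_+,\\
\delta r_+&=0, & \delta r_-&=\kappa'\rho_{23}\otimes r_+,
\end{align*}
and, for $w\in V$,
\[\delta w=\alpha(w)\,\rho_1\otimes r_-+\beta(w)\,\rho_{123}\otimes r_++\gamma(w)\,\rho_3\otimes l_+.\]
Here $e\in V$, $\kappa,\kappa'\in\FF$, and $\alpha,\beta,\gamma\in V^*$.

The two remaining summands are four dimensional, so their differentials have rank two. One is spanned by $p_0\otimes V$, $p_1\otimes r_-$ and $p_3\otimes r_+$. If $\kappa'\neq0$, then $\delta^2=0$ forces $\alpha=0$, and the rank is one. So $\kappa'=0$, and $\alpha,\beta$ are independent. The other is spanned by $p_1\otimes l_-$, $p_2\otimes V$ and $p_3\otimes l_+$. It shows that $e\neq0$, $\gamma\neq0$, and $\gamma(e)=0$. Replacing $e$ by $e+\kappa\rho_3\otimes l_+$ removes $\kappa$.

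Now glue in the solid torus whose module has one generator $z$, with operations $m(z,\rho_2,\rho_{12},\ldots,\rho_{12},\rho_1)=z$. We get a solid torus with two longitudinal sutures and a ball removed, whose homology has dimension $2$. The differential is $l_+\mapsto r_+$ and $l_-\mapsto\alpha(e)r_-$. Hence $\alpha(e)=0$. If $w$ spans $\ker\beta$, we conclude that
\[\delta e=\rho_{123}\otimes r_+,\qquad\delta w=\rho_1\otimes r_-+\rho_3\otimes l_+.\]

The algorithm of \cite[Theorem 11.26]{LOT1} computes $\CFD$ of a knot complement from the knot Floer complex. It assigns exactly this module to a square with horizontal arrows $w\to t$, $b\to e$, and vertical arrows $w\to b$, $t\to e$, all of length one. The complex of the figure-eight knot is the sum of such a square and the complex of the unknot.
\end{proof}

\subsection{Closed manifolds}
\begin{proof}[Proof of theorem~\ref{thm:closures}]
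By proposition~\ref{prop:toral}, we may assume that $M$ is connected and is bounded by tori with two essential sutures each. Remove a ball, and put one suture on the new sphere. This doubles the dimension \cite{J1}. Join each torus to the new suture by an arc. The ball and the arcs can be chosen in the part that was attached in proposition~\ref{prop:toral}.

A collar of each torus, together with a neighborhood of its arc, is a copy of $Q$. By proposition~\ref{prop:eight} and the pairing theorem, we may replace each copy with the formal difference $X_8-X_0$. Every resulting term is a closed manifold with a ball removed and one suture. Its sutured Floer homology is $\HFhat$ of the closed manifold.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:bordered}]
One direction is the pairing theorem of \cite{LOT1}. For the other, regard $Y_i$ as a bordered sutured manifold, so that $\BSD(Y_i)\simeq\CFD(Y_i)$ \cite[Section 10.2]{Z1}. Let $W$ be any bordered sutured manifold that can be glued to it.

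The sutured manifolds $W\cup Y_1$ and $W\cup Y_2$ have the same boundary and sutures. If they are unbalanced, both homologies vanish. Otherwise theorem~\ref{thm:closures} gives
\[\dim\SFH(W\cup Y_i)=\sum_jc_j\dim\HFhat\big((W_j\cup W)\cup Y_i\big),\]
where $c_j$ and the bordered manifolds $W_j\cup W$ do not depend on $i$. By hypothesis the right-hand sides agree for $i=1,2$. Theorem~\ref{thm:main} now gives $\CFD(Y_1)\simeq\CFD(Y_2)$.
\end{proof}

\end{document}
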